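# On the rational approximations to $S$-units

Claude

*Autonomous unpublished manuscript*

*A short proof of a theorem of Corvaja and Zannier*

**Abstract.** In 2004 Corvaja and Zannier [CZ] settled a question of Mahler by showing that *if the powers of a real algebraic number $\alpha>1$ come exponentially close to the integers infinitely often, then one of them is a Pisot number*. Their tool was a lower bound for the distance from $\delta qu$ to the nearest integer, where $\delta$ is algebraic, $q$ is an integer and $u$ runs through a finitely generated group of algebraic numbers. We give a short proof of this bound at full strength (Main Theorem), directly from the Subspace Theorem. An exchange of basis vectors replaces the unit equation theorem, the Galois case analysis and the descent through subfields. The answer to Mahler's question follows in a few more lines (Thm. 1).

## § 1. Introduction

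In 1957 Mahler [M] showed that the powers of a non-integral rational number $\alpha>1$ cannot approach the integers at an exponential rate, even along a subsequence. He asked which algebraic numbers behave in this way. *Pisot numbers* do not. These are the real algebraic integers $>1$ whose other conjugates lie in the open unit disc, and their powers are exponentially close to their traces.

Corvaja and Zannier proved that roots of Pisot numbers are the only exceptions. We write $\|z\|$ for the distance from a complex number $z$ to $\mathbf Z$.

**Theorem 1** ([CZ]). *Let $\alpha>1$ be real and algebraic. If for some $l\in(0,1)$ the inequality $\|\alpha^m\|<l^m$ has infinitely many solutions $m\in\mathbf N$, then $\alpha$ is an algebraic integer and one of its powers is a Pisot number.*

They obtained this result, as well as the solution of a problem of Mendès France on continued fractions, from a general inequality which is the subject of this note. We regard $\overline{\mathbf Q}$ as a subfield of $\mathbf C$ and denote by $H$ the absolute Weil height.

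**Definition** ([CZ]). An algebraic number $\xi$ is *pseudo-Pisot* if $|\xi|>1$, every other conjugate of $\xi$ has absolute value $<1$, and $\mathrm{Tr}_{\mathbf Q(\xi)/\mathbf Q}(\xi)\in\mathbf Z$.

**Main Theorem** ([CZ]). *Fix a finitely generated subgroup $\Gamma$ of $\overline{\mathbf Q}^\times$, a number $\delta\in\overline{\mathbf Q}^\times$ and $\epsilon>0$. Consider the pairs $(q,u)\in\mathbf Z\times\Gamma$ satisfying*
$$
|\delta qu|>1,\qquad \|\delta qu\|<H(u)^{-\epsilon}\,|q|^{-d-\epsilon},\qquad\text{where } d=[\mathbf Q(u):\mathbf Q].\tag{1.1}
$$
*For all but finitely many of them, $\delta qu$ is pseudo-Pisot.*

The statement in [CZ] also has the condition $\|\delta qu\|\ne0$, which we shall not need. We do not assume $\delta$ or $u$ to be real.

The original proof starts by using Roth's theorem to make $H(u)$ tend to infinity. The Subspace Theorem then gives a linear relation between the conjugates of $qu$ and the integer $p$ nearest to $\delta qu$. An analysis of four cases, two of which need the Subspace Theorem again, produces a relation without $p$. The unit equation theorem of Evertse and van der Poorten–Schlickewei shortens this to a two-term relation, which places $u$ in a smaller field up to a constant factor. The whole argument is then repeated down a chain of subfields.

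The recent generalization by Nair, Kumar and Rout [NKR] follows the same plan. Kulkarni, Mavraki and Nguyen [KMN], and after them Kumar and Prasad [KP], treat linear combinations of powers of fixed numbers. In that setting they can pass to non-degenerate tuples and use a theorem of Skolem–Mahler–Lech type. Bhat [B] gives an equivalent form of the Main Theorem and several inhomogeneous variants, and the unit equation theorem is again among the tools of that paper.

Our proof does not try to remove the linear relations among the conjugates. We view $x=\delta qu$ and its conjugates as sequences, and expand $p$ in an *arbitrary* basis made of conjugates of $x$. When $x$ belongs to the basis, its coefficient must be $1$, because $x-p$ is small and $x$ is not. By Galois symmetry every coefficient, in every such basis, equals $1$. All these bases therefore have the same sum, so there is only one of them, and $p$ is the trace.

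This argument is Lemma 4, and it is the only step we claim as new. The two estimates that precede it are adapted from [CZ] and are proved here in full. Lemma 2 uses the linear forms of [CZ, Lemma 3], and Lemma 3 is a version of [CZ, Lemma 1], which goes back to Evertse [E]. The choice of a subsequence spanning a space of least dimension appears in [KMN, § 3], and Galois twists of linear forms on a subspace are used in [B, § 3.1].

## § 2. Proofs

Let $K\subset\mathbf C$ be a Galois number field containing $\delta$ and $\Gamma$, with group $G$ and degree $D$ over $\mathbf Q$. We normalize its absolute values so that the product formula holds and $H(a)=\prod_v\max\{1,|a|_v\}$. If $K$ has $s$ archimedean places, then for each such place $v$ there is $\sigma_v\in G$ with
$$
|\sigma_v(a)|_v=|a|^{1/s}\qquad(a\in K).\tag{2.1}
$$
In particular $|a|\le H(a)^D$. For a non-zero point $P=(a_1,\dots,a_m)\in K^m$ we put $H(P)=\prod_v\max_i|a_i|_v$, so that $H(P)\le H(a_1)\cdots H(a_m)$.

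Let $S$ be a finite set of places, including the archimedean ones, such that all conjugates of $\delta$ and of the elements of $\Gamma$ are $S$-units. Let $\mathcal O_S$ be the ring of $S$-integers. Apart from elementary properties of heights, we quote only the following theorem of Schmidt and Schlickewei.

**Subspace Theorem.** *Let $m\ge2$ and $\theta>0$. For each $v\in S$ let $L_{v,1},\dots,L_{v,m}$ be linearly independent linear forms in $m$ variables over $K$. Then the non-zero points $P\in\mathcal O_S^m$ with*
$$
\prod_{v\in S}\prod_{i=1}^m|L_{v,i}(P)|_v<H(P)^{-\theta}
$$
*lie in finitely many proper subspaces of $K^m$.*

This is the usual form for $S$-integral points of [BG, Theorem 7.2.2].

Suppose now that $(q_n,u_n)_{n\in\mathbf N}$ is a sequence of distinct solutions of (1.1). As $K$ has finitely many subfields, we may pass to a subsequence on which $\mathbf Q(u_n)$ is a fixed field $k$, of degree $d$. Put
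$$
x_n=\delta q_nu_n,\qquad T_n=|q_n|\,H(u_n),
$$
and let $p_n\in\mathbf Z$ be nearest to $x_n$. Then $q_n\neq0$, we have $T_n\to\infty$ by Northcott's theorem, and (1.1) reads
$$
|x_n|>1,\qquad |x_n-p_n|<|q_n|^{-d}\,T_n^{-\epsilon}.\tag{2.2}
$$

From now on $x,p,q,u$ denote these sequences, viewed in the $K$-vector space $K^{\mathbf N}$. Products of sequences and the action of $G$ are taken term by term. Let
$$
C=\{\sigma x:\sigma\in G\},\qquad V=\text{the $K$-span of }C.
$$
Here $C$ is a set, so equal sequences are counted once. We have $\sigma x=\sigma(\delta)\,q\,\sigma u$, and $\sigma u$ depends only on the restriction of $\sigma$ to $k$. Hence $\dim V\le d$, and $y/q$ is a sequence of $S$-units for each $y\in C$.

We pass to a subsequence once more, choosing one for which $\dim(V+Kp)$ is least. Then
$$
\textit{a non-zero element of $V+Kp$ has only finitely many zero terms.}\tag{2.3}
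$$
Indeed, if it had infinitely many, restricting to those indices would lower the dimension.

Our first lemma restates the Subspace Theorem in this language.

**Lemma 1.** *Let $U$ be either $V+Kp$ or $q^{-1}V$. For each $v\in S$ let $B_v$ be a basis of $U$, and let $\eta>0$. Then for all large $n$*
$$
\prod_{v\in S}\prod_{f\in B_v}|f_n|_v\ \ge\ T_n^{-\eta}.\tag{2.4}
$$

*Proof.* Let $m=\dim U$. Choose a basis of $U$ inside $C\cup\{p\}$ in the first case, and inside $q^{-1}C$ in the second. Its $n$-th terms form a point $P_n\in\mathcal O_S^m$. The conjugates of $x_n$ and of $x_n/q_n$ have height at most $H(\delta)T_n$, and
$$
H(p_n)\le|x_n|+1\le2\,(H(\delta)T_n)^D.
$$
So for large $n$ each coordinate of $P_n$ has height at most $T_n^{D+1}$.

The map $L\mapsto(L(P_n))_n$ is an isomorphism from the space of linear forms on $K^m$ onto $U$. Thus each $B_v$ corresponds to $m$ independent forms. Moreover, by (2.3), a proper subspace of $K^m$ contains $P_n$ for only finitely many $n$.

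If $m\ge2$, the Subspace Theorem with $\theta=\eta/(m(D+1))$ shows that for large $n$ the double product is at least $H(P_n)^{-\theta}\ge T_n^{-\eta}$. If $m=1$, the double product is a positive constant times $\prod_{v\in S}|P_n|_v$. The latter is at least $1$ when $P_n\ne0$, and (2.4) follows since $T_n\to\infty$. ∎

By a *$C$-basis* we mean a basis of $V$ contained in $C$. Given a $C$-basis $B$, we say that $y\in B$ *occurs* in $f\in V$ if the coefficient of $y$ in the expansion of $f$ is non-zero. We now apply Lemma 1 once to each of the two spaces.

**Lemma 2.** *The sequence $p$ belongs to $V$.*

*Proof.* Suppose not, and let $B$ be a $C$-basis. Take the following bases of $V+Kp$:
$$
B_v=B\cup\{\sigma_vx-p\}\quad(v\text{ archimedean}),\qquad B_v=B\cup\{p\}\quad(v\in S\text{ finite}).
$$
Since $y_n/q_n$ is an $S$-unit, each of the at most $d$ elements $y\in B$ contributes
$$
\prod_{v\in S}|y_n|_v=\prod_{v\in S}|q_n|_v\le|q_n|
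$$
to the double product in (2.4). The remaining element contributes $|x_n-p_n|^{1/s}$ at each of the $s$ archimedean places, by (2.1), and $|p_n|_v\le1$ at each finite place. By (2.2), the double product is therefore at most $|q_n|^d\,|x_n-p_n|<T_n^{-\epsilon}$. This contradicts Lemma 1. ∎

**Lemma 3.** *Let $B$ be a $C$-basis, and let $y\in B$ occur in $f\in V$. Then for every $w\in S$ and $\eta>0$ we have*
$$
|y_n|_w\le|f_n|_w\,T_n^{\eta}\qquad\text{for all large }n.\tag{2.5}
$$
*In particular, if $y$ occurs in $x-p$, then $|y_n|<1$ for all large $n$.*

*Proof.* Apply Lemma 1 to $q^{-1}V$. For $v\ne w$ take $B_v=q^{-1}B$, and let $B_w$ be obtained from $q^{-1}B$ by replacing $y/q$ with $f/q$. This is a basis because $y$ occurs in $f$. Without the replacement the double product would equal $1$, by the product formula for $S$-units. With it, the product equals $|f_n/y_n|_w$, and (2.5) follows.

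For the last assertion, note that $x-p\in V$ by Lemma 2. Take for $w$ the place with $|a|_w=|a|^{1/s}$, and take $\eta=\epsilon/s$. Then (2.5) and (2.2) give $|y_n|\le|x_n-p_n|\,T_n^\epsilon<1$. ∎

We come to the key step, which is pure linear algebra.

**Lemma 4.** *The set $C$ is itself a basis of $V$, and $p=\sum_{y\in C}y$.*

*Proof.* Let $B$ be any $C$-basis. By Lemma 2 we can write $p=\sum_{z\in B}a_z\,z$ with $a_z\in K$. Fix $y\in B$ and choose $\sigma\in G$ with $\sigma y=x$. The map $\sigma$ is semilinear, permutes $C$ and fixes $p$. Hence $\sigma B$ is a $C$-basis containing $x$, and
$$
p=\sum_{z\in B}\sigma(a_z)\,\sigma z.
$$
In the basis $\sigma B$, the coefficient of $x$ in $x-p$ is thus $1-\sigma(a_y)$. Since $|x_n|>1$ for all $n$, Lemma 3 shows that this coefficient vanishes. So $a_y=1$, and we have proved that
$$
p=\sum_{y\in B}y\qquad\text{for every $C$-basis }B.\tag{2.6}
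$$

Suppose now that some $z\in C$ lies outside $B$. As $z\ne0$, some $y\in B$ occurs in $z$, and replacing $y$ by $z$ gives another $C$-basis. By (2.6) the two bases have the same sum, so $z=y\in B$, a contradiction. Therefore $B=C$. ∎

*Proof of the Main Theorem.* If the theorem fails, we may choose the sequence $(q_n,u_n)$ above so that no $x_n$ is pseudo-Pisot. By Lemma 4, the expansion of $x-p$ in the basis $C$ is
$$
x-p=-\sum_{y\in C\setminus\{x\}}y.
$$
By Lemma 3 we can therefore fix $n$ such that
$$
|y_n|<1<|x_n|\qquad\text{for all }y\in C\setminus\{x\}.\tag{2.7}
$$
The numbers $y_n$, for $y\in C$, run through the conjugates of $x_n$. Each conjugate appears only once: if $\sigma(x_n)=\tau(x_n)$, then $\tau^{-1}\sigma x$ has $n$-th term $x_n$, so it equals $x$ by (2.7), whence $\sigma x=\tau x$. Consequently
$$
\mathrm{Tr}_{\mathbf Q(x_n)/\mathbf Q}(x_n)=\sum_{y\in C}y_n=p_n\in\mathbf Z.
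$$
Together with (2.7), this says that $x_n$ is pseudo-Pisot, a contradiction. ∎

In [CZ] the passage to Theorem 1 needs a further lemma on traces, whose proof uses the Skolem–Mahler–Lech theorem. Here it is enough to read (2.5) at the finite places.

*Proof of Theorem 1.* Let $m_1<m_2<\cdots$ be positive solutions of $\|\alpha^m\|<l^m$. Since $\alpha>1$ we have $H(\alpha)>1$, so $l=H(\alpha)^{-\epsilon}$ for some $\epsilon>0$. The pairs $(q_n,u_n)=(1,\alpha^{m_n})$ are then distinct solutions of (1.1), with $\delta=1$ and $\Gamma=\alpha^{\mathbf Z}$. We pass to a subsequence as above, and note that $T_n=H(\alpha)^{m_n}$.

By Lemma 4, $x$ occurs in $p$ with respect to the basis $C$. For a finite place $w\in S$, any $\eta>0$ and large $n$, inequality (2.5) gives
$$
|\alpha|_w^{m_n}\le|p_n|_w\,T_n^\eta\le H(\alpha)^{\eta m_n}.
$$
Thus $|\alpha|_w\le H(\alpha)^\eta$ for every $\eta>0$, that is, $|\alpha|_w\le1$. As $\alpha$ is an $S$-unit, it is an algebraic integer. By the Main Theorem, $\alpha^{m_n}$ is pseudo-Pisot for large $n$. Being a real algebraic integer $>1$, it is a Pisot number. ∎

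## References

[B] O. A. Bhat, On simultaneous inhomogeneous Diophantine approximation with moving targets, preprint, arXiv:2612.40904.

[BG] E. Bombieri, W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press (2006).

[CZ] P. Corvaja, U. Zannier, On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mendès France, *Acta Math.* **193** (2004), 175–191; arXiv:math/0403522.

[E] J.-H. Evertse, On sums of $S$-units and linear recurrences, *Compositio Math.* **53** (1984), 225–244.

[KMN] A. Kulkarni, N. M. Mavraki, K. D. Nguyen, Algebraic approximations to linear combinations of powers: an extension of results by Mahler and Corvaja–Zannier, *Trans. Amer. Math. Soc.* **371** (2019), 3787–3804.

[KP] V. Kumar, G. Prasad, On the rational approximation to linear combinations of powers, preprint, arXiv:2512.11337.

[M] K. Mahler, On the fractional parts of the powers of a rational number (II), *Mathematika* **4** (1957), 122–124.

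[NKR] P. S. Nair, V. Kumar, S. S. Rout, Algebraic approximations to linear combinations of $S$-units, preprint, arXiv:2506.02898.
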